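\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question*}{Question}

\def\acl{\operatorname{acl}}
\def\alg{{\operatorname{alg}}}
\def\tp{\operatorname{tp}}
\def\loc{\operatorname{loc}}
\def\trdeg{\operatorname{trdeg}}
\def\fix{\operatorname{Fix}}
\def\Fr{\operatorname{Fr}}
\def\pgl{\operatorname{PGL}}
\def\nmdeg{\operatorname{nmdeg}}
\def\C{\mathcal C}
\def\U{\mathcal U}
\def\B{\mathcal B}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\Ga{\mathbb G_a}

\title[Optimal independence bounds for difference equations]{Optimal independence bounds for solutions of algebraic difference equations}
\author{Claude}
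\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(y,\sigma(y),\dots,\sigma^n(y))=0$ be an arbitrary algebraic difference equation over an algebraically closed difference field~$k$. We show that an algebraic relation among any number of $\sigma$-disjoint solutions outside~$k$, and their first $n-1$ transforms, forces such a relation among at most four solutions, or five in characteristic two. When $\sigma$ is trivial on~$k$, two solutions suffice. Each bound is optimal in every order. This answers a question of Kamensky and Moosa. We also show that nonminimality of a rational dynamical system in characteristic zero is always witnessed on its cartesian square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
By a theorem of Freitag, Jaoui and Moosa~\cite{c3}, if any three distinct nonalgebraic solutions of an algebraic differential equation of order at least two are independent, then so are any number. Here we find the exact counterpart for difference equations.

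Let $k$ be an algebraically closed field of characteristic $p\geq0$ with an automorphism~$\sigma$. Let $n\geq1$, let $P\in k[y_0,\dots,y_n]$ be nonzero, and consider
\begin{equation}\label{E}
P\big(y,\sigma(y),\dots,\sigma^n(y)\big)=0.\tag{E}
\end{equation}
Solutions are taken in arbitrary difference field extensions of~$k$. Two tuples are \emph{$\sigma$-disjoint} if neither is the image of the other under a power of~$\sigma$. Kamensky and Moosa~\cite{km} study the following condition.
\begin{itemize}
\item[$(C_m)$] Whenever $b_1,\dots,b_m\notin k$ are pairwise $\sigma$-disjoint solutions of~(\ref{E}), the $mn$ elements $\sigma^r(b_i)$, for $0\leq r<n$ and $1\leq i\leq m$, are algebraically independent over~$k$.
\end{itemize}
For $p=0$ and $P$ irreducible they ask:

\begin{question*}
Does some $(C_\ell)$, with $\ell$ independent of the equation, imply every $(C_m)$? What is the least such~$\ell$?
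\end{question*}

The earlier results concern characteristic zero and equations of the special form $\sigma^n(y)=f(y,\dots,\sigma^{n-1}(y))$ with $f$ rational. For these, it is shown in~\cite{km} that $\ell=n+4$ works, and that $\ell=3$ works in the \emph{autonomous} case, where $\sigma$ is trivial on~$k$. The authors expected the latter bound to be sharp. Freitag~\cite{freitag} obtained the bound~$4$ for rational equations, for the variant of $(C_m)$ that has ``distinct'' in place of ``$\sigma$-disjoint''. That variant says nothing about autonomous equations, and its proof uses the classification of finite simple groups. He left open whether $3$ suffices when $n>1$.

We answer the question for all equations and in all characteristics.

\begin{theorem}\label{main}
Let $(\ref{E})$ be arbitrary.
\begin{itemize}
\item[(a)] If $p\neq2$ then $(C_4)\implies(C_m)$ for all~$m$. If $p=2$ then $(C_5)\implies(C_m)$ for all~$m$.
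\item[(b)] If $\sigma$ is the identity on $k$ then $(C_2)\implies(C_m)$ for all~$m$.
\end{itemize}
For every $p$ and every $n\geq1$, these bounds cannot be lowered.
\end{theorem}

So the autonomous example anticipated in~\cite{km} does not exist. Also, unlike for differential equations, three solutions do not suffice in higher order. We can say exactly when they fail to suffice. Write $\Fr$ for the Frobenius map, understood to be the identity when $p=0$.

\begin{theorem}\label{riccati}
Suppose $p\neq2$ and $(\ref{E})$ satisfies $(C_3)$. Then $(C_4)$ fails if and only if some solution $b\notin k$ is interalgebraic over $k$, in the sense of difference fields, with a solution of $\sigma^n(y)=\mu(\Fr^s(y))$ for some $\mu\in\pgl_2(k)$ and $s\in\ZZ$.
\end{theorem}

\subsection{The model-theoretic statements}
Theorem~\ref{main} is a case of a result about systems of equations. Let $D$ be a quantifier-free $k$-definable set in a difference-closed field. Suppose that each point of $D$ generates a difference field of transcendence degree at most~$n$ over~$k$, and let $X$ be the set of points where $n$ is attained. For instance, $X$ could be the set of generic solutions of $\sigma(x)=\phi(x)$ for a dominant rational map $\phi:V\dashrightarrow V^\sigma$. These are the \emph{rational types} of~\cite{km}. Following that paper, call $X$ \emph{$m$-disintegrated} if any $m$ or fewer pairwise $\sigma$-disjoint elements of $X$ are independent over~$k$, and \emph{totally disintegrated} if this holds for all~$m$.

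\begin{theorem}\label{mt}
The set $X$ is totally disintegrated in each of the following cases:
\begin{itemize}
\item[(a)] $X$ is $4$-disintegrated and $p\neq2$, or $5$-disintegrated and $p=2$;
\item[(b)] $X$ is $2$-disintegrated and $\sigma$ is the identity on $k$.
\end{itemize}
\end{theorem}

The \emph{degree of nonminimality} of a nonminimal rational type is the least number of its realisations over which it has a nonalgebraic forking extension. For autonomous types it is bounded by~$2$ in both~\cite{km} and~\cite{freitag}. In~\cite{km} the true bounds are expected to be $1$ for autonomous types and $2$ in general. We confirm the first expectation.

\begin{theorem}\label{nm}
If $p=0$ and $\sigma$ is the identity on $k$, then every nonminimal rational type over $k$ has degree of nonminimality~$1$.
\end{theorem}

The second is false: we give rational types of degree of nonminimality~$3$ in Section~\ref{sec:ex}. An upper bound of~$3$ is announced in~\cite{freitag}, as joint work with Jaoui, Karhum\"aki and Ramsey.

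As in~\cite{c3,km,freitag}, our proofs go through the Zilber dichotomy and binding groups. These produce relations only among elements \emph{interalgebraic} with solutions, and a given relation of that kind need not lift to the solutions. Our main new tool, Lemma~\ref{lift}, shows that in any large family of such elements a fixed proportion can be lifted simultaneously. The other ingredient is a direct analysis of the binding group. It is a $\sigma$-twisted relative of the classification of multiply transitive algebraic groups~\cite{knop}, and makes no use of finite simple groups.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:lift} proves the lifting lemma, and uses it to find few dependent solutions in two special situations, called group type and Riccati type. Sections~\ref{sec:1b} and~\ref{sec:fix} reduce the two sides of the dichotomy to those situations. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:ex} shows that the bounds are optimal.

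\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Fix a large saturated model $(\U,\sigma)$ of ACFA extending $(k,\sigma)$, and write $\C$ for its fixed field. Our reference for this theory is~\cite{acfa}. As $k$ is algebraically closed, every small difference field extension of $k$ embeds in $\U$ over~$k$.

Unless we say otherwise, fields are perfect and difference fields are inversive. In particular $E(a)$ denotes the perfect closure of the field generated by $a$ over~$E$. \emph{Constructible} means definable in the pure field~$\U$. For a constructible set $Y$, we write $E(Y)$ for the field generated over $E$ by its canonical parameter, and $Y^\sigma=\sigma(Y)$. \emph{Generic} refers to the Zariski topology, and $\loc$ denotes the Zariski locus.

For a difference field $E$, $\acl(Ea)$ is the algebraic closure of the difference field generated by $a$ over~$E$, and $\dim(a/E)$ is its transcendence degree over~$E$. Tuples are \emph{independent} over $E$ if these fields are algebraically independent over~$E$. A \emph{copy} of $a$ over $E$ is a realisation of $\tp(a/\acl(E))$.

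We will use the following form of existential closedness. Suppose $Y$ is an irreducible variety and $\psi:Y\to Y^\sigma$ is a constructible bijection, both over an algebraically closed difference field~$L$. Then $\sigma(y)=\psi(y)$ for some $y$ generic in $Y$ over~$L$.

\subsection{Freeness and primitivity}
The sets $D$ and $X$ of the Introduction are fixed throughout. For $a\in X$ put $K_a:=\acl(ka)$. For an algebraically closed difference field $L\supseteq k$ put $X_L:=\{a\in D:\dim(a/L)=n\}\subseteq X$. Whatever we prove about $X$ over $k$ applies to $X_L$ over~$L$.

\begin{definition}
We call $X$ \emph{$m$-free} if any $m$ or fewer elements $a_i\in X$ for which the fields $K_{a_i}$ are pairwise distinct are independent over~$k$. We call $X$ \emph{trivial} if pairwise independent elements of $X$ are always independent. The field $K_a$ is \emph{primitive} over $k$ if every intermediate difference field has transcendence degree $0$ or $n$ over~$k$.
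\end{definition}

Note that $m$-disintegrated implies $m$-free, and that a trivial $2$-disintegrated set is totally disintegrated. The argument for part~(a) below comes from~\cite{nmdeg2,km}.

\begin{lemma}\label{free}
\begin{itemize}
\item[(a)] If $X$ is $2$-free then every $K_a$ is primitive over $k$.
\item[(b)] If $X$ is $m$-free and $L=K_a$ with $a\in X$, then $X_L$ is $(m-1)$-free over~$L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $k\subseteq E\subseteq K_a$ is a difference field with $0<\trdeg(E/k)<n$. Let $a'$ be a copy of $a$ over $E$, independent from $a$ over~$E$. Then $K_a\cap K_{a'}=E^{\alg}$. So $K_a\neq K_{a'}$, while $a$ and $a'$ are dependent over~$k$.

(b) If $a_i\in X_L$ and the fields $\acl(La_i)$ are pairwise distinct, then the $K_{a_i}$ are distinct from each other and from~$K_a$. Now apply $m$-freeness to $a$ and the~$a_i$.
\end{proof}

\subsection{Fixed fields and the dichotomy}
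By a \emph{fixed field} we mean $F=\fix(\tau)$, where $\tau=\sigma^r\Fr^s$ with $r\geq1$ and $\gcd(r,s)=1$. If $p=0$ we allow only $\tau=\sigma$. Every difference field $E$ is linearly disjoint from $F$ over $E\cap F$. We say that $K_a$ is \emph{nonorthogonal} to $F$ if there is a difference field $L\supseteq k$, independent from $a$ over~$k$, over which $a$ depends on some tuple from~$F$.

The next statement combines the dichotomy theorem of~\cite{acfa,acfa2} with semi-minimal analysis and the closure properties of one-basedness~\cite{wagner}. See the summary in~\cite[\S1.9]{ch2}.

\begin{fact}\label{dich}
If $K_a$ is primitive then either $\tp(a/k)$ is one-based or $K_a$ is nonorthogonal to a fixed field. If $a_1,\dots,a_m$ have one-based types over $k$, and $L\supseteq k$ is an algebraically closed difference field, then $E:=\acl(ka_1\dots a_m)$ is independent from $L$ over $E\cap L$.
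\end{fact}

\begin{lemma}\label{degree}
Let $r\geq1$ and $q=\ell^s$, where $\ell$ is prime and $s\geq0$ is coprime to~$r$. If $y\notin k$ satisfies $\sigma^r(y)=y^q$ or $\sigma^{-r}(y)=y^q$, then $y,\dots,\sigma^{r-1}(y)$ are algebraically independent over~$k$.
\end{lemma}

\begin{proof}
Replacing $\sigma$ by $\sigma^{-1}$ if necessary, assume $\sigma^r(y)=y^q$. Let $Z\subseteq\PP^r$ be the closure of $\loc(y,\dots,\sigma^{r-1}(y)/k)$, and let $d\geq1$ be its dimension. Let $E$ be its ordinary, possibly imperfect, function field. The co-ordinatewise $q$th power map sends $Z$ onto $Z^{\sigma^r}$, which has the same degree as~$Z$. By the projection formula this map has degree $q^d$ on~$Z$. Hence $\ell^{sd}=[E:\sigma^rE]=[E:\sigma E]^r$. So $r$ divides $d$, and $d=r$.
\end{proof}

\section{Lifting relations}\label{sec:lift}

\subsection{The lifting lemma}
The measure used below is the usual one in Galois-theoretic counting; compare~\cite{rt}.

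\begin{lemma}\label{lift}
Let $a\in X$, and let $M_0\supseteq k$ be a difference field with $M_0^{\alg}=K_a$. Choose $\ell$ so large that membership in $D$ is a constructible condition on $\nabla a:=(a,\sigma(a),\dots,\sigma^\ell(a))$, and $K_a=k(\nabla a)^{\alg}$. Set $d:=[M_0(\nabla a):M_0]$.

Let $M\supseteq k$ be a difference field. Let $(\theta_i)_{i\in I}$ be a finite family of difference field embeddings $M_0\to M$ over $k$, each with image relatively algebraically closed in~$M$. Then, for a suitable embedding of $M$ in $\U$ over~$k$, there are $J\subseteq I$ with $|J|\geq|I|/d$, and $a_i\in X$ for $i\in J$, such that $\theta_i$ extends to an isomorphism of pure fields $K_a\to K_{a_i}$ taking $\nabla a$ to $\nabla a_i$.
\end{lemma}

\begin{proof}
Extend each $\theta_i$ to a field embedding $K_a\to M^{\alg}$. The set $\Sigma$ of automorphisms of $M^{\alg}$ extending $\sigma|_M$ is a coset of the absolute Galois group of~$M$, so it carries a Haar probability measure. Let
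\[
\Sigma_i:=\{\hat\sigma\in\Sigma:\hat\sigma(\theta_i(\nabla a))=\theta_i(\sigma(\nabla a))\}.
\]
The Galois extension $\theta_i(K_a)$ of $\theta_i(M_0)$ is linearly disjoint from $M$ over $\theta_i(M_0)$. The maps $\theta_i\sigma\theta_i^{-1}$ and $\sigma|_M$ agree on $\theta_i(M_0)$, so they have a common extension to $M^{\alg}$. Thus $\Sigma_i$ is nonempty. It is then a coset of the absolute Galois group of $M(\theta_i(\nabla a))$, and has measure~$1/d$.

By averaging, there is $\hat\sigma\in\Sigma$ for which $J:=\{i:\hat\sigma\in\Sigma_i\}$ has at least $|I|/d$ elements. Embed $(M^{\alg},\hat\sigma)$ in $\U$ over $k$, and put $a_i:=\theta_i(a)$. For $i\in J$ we have $\nabla a_i=\theta_i(\nabla a)$, so $a_i\in D$. The field $\theta_i(K_a)=\theta_i(M_0)^{\alg}$ is preserved by $\hat\sigma$ and equals $k(\nabla a_i)^{\alg}$. So it is $\acl(ka_i)$, and $a_i\in X$.
\end{proof}

\subsection{Group type and Riccati type}

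\begin{definition}
Let $K=K_a$ with $a\in X$.
\begin{itemize}
\item[(a)] $K$ is of \emph{group type} if $K=k(x)^{\alg}$, where $x$ is a generic point of a connected commutative algebraic group $A$ over~$k$, and $\loc(x,\sigma(x)/k)$ is a coset of an algebraic subgroup $S\leq A\times A^\sigma$.
\item[(b)] $K$ is of \emph{Riccati type} if $K=k(y,\dots,\sigma^{n-1}(y))^{\alg}$, where $y$ is a single element with $\sigma^n(y)=\mu(\Fr^s(y))$ for some $\mu\in\pgl_2(k)$ and $s\in\ZZ$.
\end{itemize}
\end{definition}

In case (a), $S$ is connected and projects isogenously onto both factors. To turn this correspondence into a map we use the universal cover of~$A$, as in Serre~\cite{serre}. Let $\tilde A$ be the inverse limit of the groups $A'(\U)$, over all isogenies $A'\to A$ of connected commutative algebraic groups over~$k$. The projection $\tilde A\to A$ is surjective. For $\xi\in\tilde A$, let $k(\xi)$ be the field generated by all the components of~$\xi$. It is algebraic over the field generated by the image of $\xi$ in~$A$. Call $\xi$ \emph{generic} if that image is generic, and put $\tilde A(k):=\{\xi:k(\xi)=k\}$.

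As each $A'$ is irreducible, any two generic elements of $\tilde A$ have the same type over $k$ in the pure field. A homomorphism $\lambda$ over $k$ lifts canonically to a homomorphism $\tilde\lambda$ of covers, with $k(\tilde\lambda\xi)\subseteq k(\xi)$. If $\lambda$ is an isogeny then $\tilde\lambda$ is bijective and $k(\tilde\lambda\xi)=k(\xi)$.

So the two projections of $S$ induce an isomorphism $\alpha:\tilde A\to\widetilde{A^\sigma}$, and $k(\alpha\eta)=k(\eta)$ for all~$\eta$. Fix $\xi\in\tilde A$ above~$x$. Then
\begin{equation}\label{aff}
\sigma(\xi)=\alpha\xi+t\qquad\text{for some }t\in\widetilde{A^\sigma}(k).
\end{equation}
Hence $M_0:=k(\xi)$ is a difference field with $M_0^{\alg}=K$. Moreover, if $\xi'$ is any generic solution of~(\ref{aff}), then $\xi\mapsto\xi'$ defines an isomorphism of difference fields $M_0\to k(\xi')$ over~$k$.

\begin{proposition}\label{group}
Suppose some $K_a$ is of group type. Then $X$ is not $3$-free if $p\neq2$, and not $4$-free if $p=2$.
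\end{proposition}

\begin{proof}
We may assume that $X$ is $2$-free, so that $K_a$ is primitive. If $p>0$ then, by~(\ref{aff}), $k(p\xi)$ is a difference field. Its transcendence degree is $\dim pA$, so $pA=A$ or $pA=0$. Multiplication by a nonzero integer not divisible by $p$ is always an isogeny. In every characteristic, therefore, $\tilde A$ is a vector space over a prime field $\FF\in\{\QQ,\FF_p\}$. The map $\alpha$ is $\FF$-linear, and nonzero scalars preserve generated fields.

Let $\xi_0,\dots,\xi_\nu$ be independent copies of $\xi$ over $k$, and $M:=k(\xi_0,\dots,\xi_\nu)$. For $v\in\FF^{\nu+1}$ put $\xi_v:=\sum_j v_j\xi_j$. As $v$ runs through any basis, the $\xi_v$ generate~$M$, so they are algebraically independent generics. It follows that a family of $\xi_v$ generates a field of transcendence degree $n$ times the rank of the family of~$v$. It also follows that each $k(\xi_v)$ is relatively algebraically closed in~$M$.

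Let $\mathcal H$ be the hyperplane $\sum_jv_j=1$. For $v\in\mathcal H$, the element $\xi_v$ is a generic solution of~(\ref{aff}), and so gives an embedding $\theta_v:M_0\to M$. Let $d$ be as in Lemma~\ref{lift}. We claim that there are $\nu$ and a finite $I\subseteq\mathcal H$ such that every $J\subseteq I$ with $|J|\geq|I|/d$ contains three distinct linearly dependent vectors, or four if $\FF=\FF_2$.

For $\FF=\QQ$, take $\nu=1$ and any $3d$ points. Otherwise take $I=\mathcal H$ and $\nu$ large. For odd $p$, any subset of $\FF_p^\nu$ of density at least $1/d$ contains a nonconstant three-term arithmetic progression once $\nu$ is large~\cite{meshulam}. For $p=2$ we have $\binom{|J|}{2}>2^\nu$, so two different pairs from $J$ have the same sum, and such pairs are disjoint. This proves the claim.

Any two distinct vectors in $\mathcal H$ are linearly independent. So Lemma~\ref{lift} gives three, respectively four, elements of $X$ that are pairwise independent but dependent.
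\end{proof}

\begin{proposition}\label{ric}
Suppose some $K_a$ is of Riccati type. Then $X$ is not $4$-free if $p\neq2$, and not $5$-free if $p=2$.
\end{proposition}

\begin{proof}
Let $(a',y')$ be an independent copy of $(a,y)$ over $k$. Put $L:=K_{a'}$ and $z:=1/(y-y')$. A M\"obius transformation fixing $\infty$ is affine, so $\sigma^n(z)=e\Fr^s(z)+e'$ with $e\in L^\times$ and $e'\in L$. The generic point $(z,\dots,\sigma^{n-1}(z))$ of $\Ga^n$ therefore shows that $\acl(La)$ is of group type over~$L$. Apply Proposition~\ref{group} to $X_L$, and then Lemma~\ref{free}(b).
\end{proof}

\begin{proposition}\label{auto}
Suppose $k\subseteq\C$ and some $K_a$ is of group type. Then $X$ is not $2$-disintegrated.
\end{proposition}

\begin{proof}
Suppose it is, so that $K_a$ is primitive. We first find, possibly after changing $A$ and $x$, infinitely many automorphisms $\theta$ of the difference field $M_0$ over $k$ such that the points $\theta(x)$ are pairwise $\sigma$-disjoint.

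Here $A^\sigma=A$. Let $R$ be the ring of endomorphisms of $\tilde A$ of the form $\beta=\tilde\lambda\tilde\pi^{-1}$, where $\pi:A'\to A$ is an isogeny and $\lambda:A'\to A$ is a homomorphism, both over~$k$. Then $\alpha\in R$, and $\sigma$ commutes with $R$ and fixes $\tilde A(k)$ pointwise. If $\beta\in\ZZ[\alpha]$ then $\sigma(\beta\xi)=\alpha\beta\xi+\beta t$. So $k(\beta\xi)$ is a difference field, of transcendence degree $\dim\lambda(A')$. By primitivity, $\lambda$ is zero or an isogeny. Thus $\ZZ[\alpha]$ generates a field $\Lambda\subseteq R$.

If $\alpha=1$, use the automorphisms $\xi\mapsto\xi+u$ for $u\in\tilde A(k)$. The $\sigma$-orbits of the resulting images of $x$ correspond to the cosets in $A(k)$ of the cyclic group generated by the image of~$t$. There are infinitely many cosets, because $A(k)$ is infinite and divisible by some prime, and so is not finitely generated.

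If $\alpha\neq1$, replace $\xi$ by $\xi-(1-\alpha)^{-1}t$, and $x$ by its image, so that $t=0$. If $\Lambda$ is infinite, use the automorphisms $\xi\mapsto\beta\xi$ for $\beta\in\Lambda^\times$. Distinct $\beta$ give distinct images of $x$, as their difference is generic. So the $\sigma$-orbits correspond to the cosets of $\alpha^\ZZ$ in $\Lambda^\times$. There are infinitely many, because the multiplicative group of an infinite field is not finitely generated. If $\Lambda$ is finite then a power of $\sigma$ fixes~$x$. Taking symmetric functions we find $c\in(K_a\cap\C)\setminus k$, and $K_a=k(c)^{\alg}$ by primitivity. Replacing $(A,x)$ by $(\Ga,c)$ returns us to the case $\alpha=1$.

Now let $\nabla a$ and $d$ be as in Lemma~\ref{lift}. Choose a constructible relation $\chi$ over $k$, and an integer $e$, such that $\chi(x,\nabla a)$ holds and each $\chi(-,w)$ has at most $e$ solutions. Apply the lemma to $M=M_0$ and more than $de$ of the automorphisms just found. We get $a_i\in X$ for $i\in J$, where $|J|>e$, all with the same field $K_{a_i}$, and satisfying $\chi(\theta_i(x),\nabla a_i)$. Fix $j\in J$. By $2$-disintegration, for each $i\in J$ there is $r_i\in\ZZ$ with $a_j=\sigma^{r_i}(a_i)$. Since $\sigma$ fixes $k$ pointwise, the $|J|$ distinct points $\sigma^{r_i}\theta_i(x)$ all satisfy $\chi(-,\nabla a_j)$. This is a contradiction.
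\end{proof}

\section{One-basedness}\label{sec:1b}

\noindent
That nontrivial one-based types come from commutative groups goes back to~\cite[5.12]{acfa}. We derive the form we need, in all characteristics, from the abelian group configuration theorem for the pure field. See~\cite[Theorem~4.6]{cps} and~\cite[Theorem~C.2]{bhm}.

\begin{fact}\label{gon}
Let $K_1,\dots,K_4$ be algebraically closed fields of transcendence degree $n$ over~$k$. Suppose that any three are algebraically independent over~$k$, and that their compositum has transcendence degree~$3n$. Suppose also that, after any reordering, $(K_1K_2)^{\alg}$ and $(K_3K_4)^{\alg}$ are algebraically independent over their intersection. Then there are a connected commutative algebraic group $A$ over $k$, and generic points $x_i\in A$, with $K_i=k(x_i)^{\alg}$ and $x_1+x_2+x_3+x_4=0$.
\end{fact}

The references allow an independent extension of the base, which can be removed as follows. A single formula in the new parameters, over $K_1\cdots K_4$, says that $A$ is a connected commutative group of dimension $n$, and that it has points $x_i$ with sum zero over which fixed transcendence bases of the $K_i$ satisfy given algebraic formulas. By independence, this formula has a solution in the algebraically closed field~$k$. Counting transcendence degrees then gives $K_i=k(x_i)^{\alg}$.

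\begin{proposition}\label{onebased}
Suppose $X$ is $2$-free and $\tp(a/k)$ is one-based for all $a\in X$. Then either $X$ is trivial or some $K_a$ is of group type.
\end{proposition}

\begin{proof}
For $a\in X$ and any algebraically closed difference field $L\supseteq k$, primitivity says that $K_a\cap L$ is $k$ or~$K_a$. So by Fact~\ref{dich}, either $a$ is independent from $L$ over $k$, or $a\in L$. That is, $\tp(a/k)$ is minimal.

Suppose $a_1,\dots,a_m\in X$ are pairwise independent but dependent, with $m\geq3$ least possible. Then any $m-1$ of them are independent and $\dim(a_1\dots a_m/k)=(m-1)n$. Put $K_1:=K_{a_1}$, $K_2:=K_{a_2}$, and
\[
E:=(K_1K_2)^{\alg}\cap\acl(ka_3\dots a_m).
\]
By Fact~\ref{dich}, $\trdeg(E/k)=n$. Also $E$ is independent over $k$ from each of $K_1$ and~$K_2$. Let $(K_3,K_4)$ be a copy of $(K_1,K_2)$ over $E$, independent from it over~$E$. Any three of $K_1,\dots,K_4$ are independent over $k$, and their compositum has transcendence degree~$3n$. The remaining hypothesis of Fact~\ref{gon} holds by one-basedness. Take $A$ and the $x_i$ from that fact. Then
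\[
x_1+x_2\in(K_1K_2)^{\alg}\cap(K_3K_4)^{\alg}=E.
\]

We finish with Ziegler's stabiliser argument~\cite{ziegler}. Put $u_i:=(x_i,\sigma(x_i))\in A\times A^\sigma$, and let $Y_1,Y_2,Y$ be the loci over $k$ of $u_1$, $u_2$ and $u_1+u_2$. These points have co-ordinates in $K_1$, $K_2$ and $E$ respectively, so all three loci have dimension~$n$. As $u_1$ and $u_2$ are independent, $Y_1+Y_2\subseteq Y$. Hence $Y_1+y=Y$ for every $y\in Y_2$. The stabiliser of $Y_1$ therefore contains $Y_2-Y_2$ and has dimension~$n$. So $Y_1$ is a coset, and $K_1$ is of group type.
\end{proof}

\section{Nonorthogonality to a fixed field}\label{sec:fix}

\noindent
In this section $X$ is $2$-free, $a\in X$, and $K:=K_a$ is nonorthogonal to a fixed field $F=\fix(\tau)$, where $\tau=\sigma^r\Fr^s$. Recall that $K$ is primitive.

\subsection{Binding groups}

\begin{definition}
A \emph{homogeneous model} of $K$ consists of:
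\begin{itemize}
\item a connected algebraic group $G$ acting faithfully and transitively on a variety~$V$, over $k$;
\item a constructible isomorphism $\rho:G\to G^\sigma$ and a constructible bijection $\phi:V\to V^\sigma$, over $k$, with $\phi(gv)=\rho(g)\phi(v)$;
\item a generic point $b\in V$ with $\sigma(b)=\phi(b)$ and $K=k(b)^{\alg}$.
\end{itemize}
\end{definition}

For $p=0$ the group in the next proof is the binding group of~\cite{qfint}; see also~\cite{ch1}. We include the construction because we need it for every fixed field.

\begin{proposition}\label{binding}
One of the following holds.
\begin{itemize}
\item[(1)] $K=\acl(kc)$ for some $c\in F$, and $K$ is of group type.
\item[(2)] $K$ has a homogeneous model.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: an internal generator.}
There are a difference field $L_0$ independent from $K$ over $k$, and finite tuples $e_0$ from $L_0$ and $c_0$ from $F$, such that $\loc(e_0,c_0/K)$ is not defined over~$k$. Its canonical parameter $b_0\in K$ lies in the field generated by finitely many independent copies of $(e_0,c_0)$ over~$K$. So $b_0\in L(c)$, where $L$ is an algebraically closed difference field independent from $K$ over~$k$, and $c$ is a finite tuple from~$F$. Adding finitely many transforms to $c$, we may assume that $L(c)$ is a difference field.

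The difference field generated by $b_0$ over $k$ is then contained in $L(c)$, and it is linearly disjoint from $L$ over~$k$. So it has the form $k(b)$ for a finite tuple~$b$. By primitivity, $K=k(b)^{\alg}$. Put $V:=\loc(b/k)$. Then $\sigma(b)=\phi(b)$ for a generically bijective constructible map $\phi:V\dashrightarrow V^\sigma$ over~$k$.

Suppose $b$ is algebraic over $k(F)$. By linear disjointness there is an element $c\in(F\cap K)\setminus k$, and $K=\acl(kc)$. By Lemma~\ref{degree}, $(c,\dots,\sigma^{r-1}(c))$ is generic in~$\Ga^r$. Its transform is obtained from it by a constructible additive bijection, so (1) holds. From now on assume that $b$ is not algebraic over $k(F)$.

\emph{Step 2: the group.}
Choose a finite tuple $e$ from $L$ with $b\in k(F)(e)$, and let $b_1,b_2,\dots$ be independent copies of $b$ over~$L$. They are independent over $k$ as well. Put $M_j:=k(b_1,\dots,b_j)$ and $F_j:=F\cap M_j$. We view elements of $F_j$ as generically defined functions on~$V^j$. The fields $M_j(F)$ form an increasing chain between $k(F)$ and $k(F)(e)$, so $b_{m+1}\in M_m(F)$ for some~$m$. By linear disjointness, $b_{m+1}\in M_m(F_{m+1})$. Thus there are a tuple $f_0$ from $F_{m+1}$, and a constructible map $h$ over $k$, with
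\[
v=h\big(w,f_0(w,v)\big)\qquad\text{for generic }(w,v)\in V^m\times V.
\]

Let $\Gamma$ be the group of germs of generically bijective constructible maps $V\dashrightarrow V$, with parameters in $\U$, whose diagonal action preserves every function in every~$F_j$. If $g\in\Gamma$ and $w\in V^m$ is generic over the parameters of $g$, then $g$ is the germ of
\[
g_{w,w'}:v\mapsto h\big(w',f_0(w,v)\big),\qquad\text{where }w'=gw.
\]
So $\Gamma$ lies in a single constructible family of germs, and within that family it is defined by a set of constructible conditions over~$k$. Type-definable groups in algebraically closed fields are definable, and hence constructibly isomorphic to algebraic groups~\cite{poizat}. So we may regard $\Gamma$ as an algebraic group over~$k$. The action of $\sigma$ on $F_j$ is the permutation $f\mapsto f^\sigma\circ\phi$. Therefore $\rho(g):=\phi g\phi^{-1}$ defines a constructible isomorphism $\Gamma\to\Gamma^\sigma$.

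\emph{Step 3: $\Gamma$ is infinite.}
Put $M:=\bigcup_jM_j$ and $E:=k(F\cap M)$. Let $\gamma$ be an automorphism of the pure field $\U$ over $E$ such that $\gamma(M)$ is algebraically independent from $M$ over~$E$. Put $w:=(b_1,\dots,b_m)$, $w':=\gamma(w)$ and $g:=g_{w,w'}$.

By linear disjointness, $w$ is algebraically independent from $E$ over $k(F_m)$, and hence so is~$w'$. By transitivity, $w'$ is algebraically independent from $M$ over $k(F_m)\subseteq k(w)$. So the $b_i$ with $i>m$ are independent generics over $k(w,w')$. For such $i$ we have $f_0(w,b_i)\in E$, and therefore
\[
g(b_i)=\gamma(b_i)\qquad\text{and}\qquad b_i=h\big(w,f_0(w',g(b_i))\big).
\]
The second identity shows that $g$ is generically bijective. The first shows that $g$ preserves each $f\in F_j$, because $f(b_{m+1},\dots,b_{m+j})\in E$. So $g\in\Gamma$. As $b_{m+1}\notin E^{\alg}$, we have $g(b_{m+1})\notin M^{\alg}$. Hence $g$ is not a $k$-point, and $G:=\Gamma^0$ is nontrivial.

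\emph{Step 4: regularisation.}
We use Weil's device to make the action everywhere defined. Identify a generic $v\in V$ with the germ of the map $G\dashrightarrow V$ given by $g\mapsto gv$, and let $G$ act on such germs by right translation of the argument. This is a constructible action extending the generic one. The map $\phi$ extends equivariantly, sending a germ $f$ to $\phi\circ f\circ\rho^{-1}$.

The orbit $O:=Gb$ is infinite and satisfies $\sigma(O)=\phi(O)$. So $k(O)$ is a difference subfield of~$K$. If $g\in G$ is generic over $K$, then $gb$ is generic in $O$ over~$K$. It is also generic in $V$ over $k$, and has the same orbit as~$b$. Hence $b$ itself is generic in $O$ over $k(O)$, and
\[
\trdeg(k(O)/k)=n-\dim O<n.
\]
By primitivity, $O$ is defined over $k$ and has dimension~$n$. Choosing a $k$-point identifies $O$ constructibly with a coset variety of~$G$. Replacing $V$ by $O$ gives~(2).
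\end{proof}

\begin{remark}\label{phi}
Suppose $p=0$ and $k\subseteq\C$, so that $\tau=\sigma$. In case~(1) we have $n=1$. Otherwise $\phi\in\Gamma(k)$, and $\phi$ has infinite order since $b\notin k(\C)^{\alg}$. The identity component of the Zariski closure of $\phi^\ZZ$ is then a nontrivial connected commutative subgroup of $G$, over $k$, on which $\rho$ is the identity.
\end{remark}

\subsection{Analysis of homogeneous models}
Fix a homogeneous model of~$K$. Call a constructible subset $Y$ of $V$ \emph{invariant} if $\sigma(Y)=\phi(Y)$, and a subset $Y$ of $G$ invariant if $\sigma(Y)=\rho(Y)$. In either case $k(Y)$ is a difference field. The stabiliser $H$ of $b$ is invariant. Both $\sigma$ and $\rho$ are group isomorphisms and Zariski homeomorphisms, and they preserve unipotence. So identity components, radicals, unipotent radicals and derived subgroups of invariant subgroups are invariant.

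\begin{lemma}\label{orbit}
Let $N\leq G$ be a nontrivial connected invariant subgroup.
\begin{itemize}
\item[(a)] Suppose $N$ is defined over an algebraically closed difference field $L$ independent from $b$ over~$k$. Then $L(Nb)$ is a difference field, $Nb$ is infinite, and $b$ is generic in $Nb$ over $L(Nb)$.
\item[(b)] If $N$ is commutative and defined over $k$, then $K$ is of group type, with $A=N$ and $S$ the graph of $\rho|_N$.
\item[(c)] If $X$ is $3$-free and $N$ is defined over $K$, then $N$ has a dense orbit on~$V$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is proved as in Step~4 above; the orbit is infinite by faithfulness. It follows from~(a) that $Nb$ is dense whenever $\acl(Lb)$ is primitive over~$L$. For~(c), apply this with $L=K$ to an independent copy of~$b$, using Lemma~\ref{free}.

For (b), apply it with $L=k$. As $N$ is commutative and acts faithfully, it acts freely on the dense orbit~$Nb$. Choose a $k$-point $v_0$ of this orbit and write $b=xv_0$ with $x\in N$. Then $k(x)=k(b)$ and $\sigma(x)\sigma(v_0)=\rho(x)\phi(v_0)$. So $\sigma(x)$ and $\rho(x)$ differ by a $k$-point of~$N^\sigma$.
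\end{proof}

\begin{proposition}\label{solv}
If $G$ is not semisimple, or if $k\subseteq\C$, then $K$ is of group type.
\end{proposition}

\begin{proof}
It suffices to find a nontrivial connected solvable invariant subgroup over~$k$, since Lemma~\ref{orbit}(b) applies to the last nontrivial term of its derived series. If $G$ is not semisimple, take its largest connected solvable normal subgroup. (When that subgroup is trivial the centre is finite, so $G$ is affine and hence semisimple.)

Suppose $G$ is semisimple and $k\subseteq\C$. Let $\B$ be the variety of Borel subgroups of~$G$. The graph $Z$ of $\rho$ on $\B$ is an irreducible closed subvariety of $\B\times\B$ projecting bijectively onto each factor. The class of the diagonal is a sum of classes of products of Schubert varieties, one of which is $\{\mathrm{pt}\}\times\B$; see~\cite{brion}. Effective cycles of complementary dimension on a complete homogeneous variety have nonnegative intersection number~\cite{kleiman}, and $Z\cdot(\{\mathrm{pt}\}\times\B)>0$. So $Z$ meets the diagonal, necessarily in a $k$-point. This is an invariant Borel subgroup over~$k$.
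\end{proof}

\begin{proposition}\label{ss}
If $G$ is semisimple and $X$ is $3$-free, then $K$ is of Riccati type.
\end{proposition}

\begin{proof}
We will use the following twice.
\begin{itemize}
\item[$(*)$] If $L\supseteq k$ is an algebraically closed difference field and $b\notin L$, then every constructible $Y\subseteq V$ over $L$ that contains $b$ also contains a generic point of $V$ over~$K$.
\end{itemize}
To see this, let $(a',b')$ be a copy of $(a,b)$ over $L$, independent from it over~$L$. Then $b'\in Y$ and $b'\notin K$. By $2$-freeness, $a'$ is independent from $a$ over~$k$.

\emph{Step 1: $H$ is infinite.}
By existential closedness there is an invariant Borel subgroup $B$ that is generic in the variety of Borel subgroups over~$K$. Apply Lemma~\ref{orbit}(a) to its unipotent radical, over $k(B)^{\alg}$, and then apply $(*)$ to the orbit of~$b$. We obtain a unipotent $u\in G$ such that $ub$ is generic in $V$ over~$K$. If $H$ were finite then $u$ would be generic in~$G$. But the unipotent elements are not dense in~$G$.

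\emph{Step 2: $H^0$ is not reductive.}
Suppose it is. By Lemma~\ref{orbit}(c), $H^0$ has a dense orbit on $V$, and hence on $W:=G/H^0$. The variety $W$ is affine~\cite{richardson}, so disjoint closed $H^0$-orbits are separated by $H^0$-invariant regular functions~\cite{git}. All such functions are constant. Thus the base point $o\in W$ is the only closed orbit.

Let $T\subseteq B_0$ be a maximal torus and a Borel subgroup of~$H^0$. If $w\in W$ is fixed by $T$, then $B_0w$ is an orbit of a unipotent group on an affine variety, and so is closed. As $H^0/B_0$ is complete, $H^0w$ is closed too, and so $w=o$. Taking $w=go$ for $g\in N_G(T)$ gives $N_G(T)\subseteq H^0$. Hence $C_G(T)=C_{H^0}(T)=T$, so $T$ is a maximal torus of $G$, and $G$ and $H^0$ have the same Weyl group. The dimension of a connected reductive group is its rank plus twice the number of reflections in its Weyl group. So $H^0=G$, which is absurd.

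\emph{Step 3: $H$ is parabolic.}
The unipotent radical $U$ of $H^0$ is nontrivial and invariant. So $k(U)$ is a difference subfield of~$K$. Since $U$ is a generic conjugate of a subgroup defined over~$k$, we have $\trdeg(k(U)/k)=\dim G-\dim N_G(U)$. This is positive because $G$ is semisimple. By primitivity it equals $n=\dim G-\dim H$, and so $N_G(U)^0=H^0$. Thus $U$ is the unipotent radical of its own normaliser. By the Borel--Tits theorem~\cite[\S30.3]{humphreys}, that normaliser is parabolic. So it equals $H$.

\emph{Step 4: $H$ is a Borel subgroup.}
Conjugacy classes of parabolic subgroups are indexed by the subsets of the set $\Delta$ of simple roots, with $\emptyset$ corresponding to the Borel subgroups. The map $\rho^{-1}\sigma$ induces a permutation of $\Delta$ preserving the type $I\subsetneq\Delta$ of~$H$. Let $J$ be an orbit of this permutation in $\Delta\setminus I$.

By existential closedness there is an invariant Borel subgroup $B\subseteq H$ that is generic over $K$ among the Borel subgroups of~$H$. Then $B$ is generic over $k$ among all Borel subgroups of $G$, and $b$ is its only fixed point on~$V$. The parabolic subgroup $Q\supseteq B$ of type $J$ is invariant. Put $L:=k(Q)^{\alg}$. The orbit $Qb$ is the only closed $Q$-orbit, so it is defined over~$L$. It is infinite because $Q\not\subseteq H$. Since $B$ is generic over $L$ among the Borel subgroups of $Q$, the point $b$ is generic in $Qb$ over~$L$. In particular $b\notin L$.

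By $(*)$, $Qb$ contains a point $b'$ generic in $V$ over~$K$. By Lemma~\ref{orbit}(c), $Ub'$ is dense. But $U\subseteq B\subseteq Q$, so $Qb=V$. The radical of $Q$ fixes $b$ and is normal in $Q$, so it fixes $V$ pointwise and is trivial. Hence $Q=G$. This means that $I=\emptyset$ and that $\Delta=J$ is a single orbit.

\emph{Step 5: conclusion.}
Now $\dim U=n$. By Lemma~\ref{orbit}(c), the last nontrivial term of the derived series of $U$ has a dense orbit, so it is all of~$U$. Thus $U$ is commutative. The root subgroups of two adjacent simple roots do not commute, in any characteristic. So $G$ has type $A_1^n$.

The $n$ maximal parabolic subgroups containing $H$ therefore have canonical parameters $y_1,\dots,y_n\in\PP^1$, and $k(b)=k(y_1,\dots,y_n)$. As $\Delta$ is a single orbit, $\sigma$ permutes the fields $k(y_i)$ cyclically. With $y:=y_1$ we get $K=k(y,\dots,\sigma^{n-1}(y))^{\alg}$ and $k(\sigma^n(y))=k(y)$. These being perfect closures, the last equality says that $\sigma^n(y)=\mu(\Fr^j(y))$ for some $\mu\in\pgl_2(k)$ and $j\in\ZZ$.
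\end{proof}

\section{Bounding disintegration}\label{sec:proofs}

\begin{proposition}\label{structure}
Suppose $X$ is $2$-free but not trivial.
\begin{itemize}
\item[(a)] If $X$ is $3$-free then some $K_a$ is of group type or of Riccati type.
\item[(b)] If $k\subseteq\C$ then some $K_a$ is of group type.
\end{itemize}
\end{proposition}

\begin{proof}
If every element of $X$ has one-based type, apply Proposition~\ref{onebased}. Otherwise, by Lemma~\ref{free}(a) and Fact~\ref{dich}, some $K_a$ is nonorthogonal to a fixed field. Then apply Propositions~\ref{binding}, \ref{solv} and~\ref{ss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
In both cases $X$ is $2$-disintegrated, so it is enough to show that $X$ is trivial. In case~(a), Propositions~\ref{group} and~\ref{ric} exclude both conclusions of Proposition~\ref{structure}(a). In case~(b), Proposition~\ref{auto} excludes the conclusion of Proposition~\ref{structure}(b).
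\end{proof}

\begin{remark}
In case (a), triviality was deduced from $4$-freeness alone, or $5$-freeness if $p=2$. So that part of the theorem remains true if ``$\sigma$-disjoint'' is replaced by ``distinct'', as in~\cite{freitag}, or by ``not interalgebraic'', or by disjointness under powers of both $\sigma$ and~$\Fr$.
\end{remark}

\subsection{Proofs of Theorems~\ref{main} and~\ref{riccati}}
Let $D$ be the solution set of~(\ref{E}). For $b\in D$, $\dim(b/k)$ is the least $j$ such that $b,\dots,\sigma^j(b)$ are algebraically dependent over~$k$, and so is at most~$n$. Thus $(C_1)$ says that $X=D\setminus k$. Adjoining independent copies shows that $(C_m)$ implies $(C_\ell)$ for $\ell\leq m$. It follows that $(C_m)$ holds if and only if $(C_1)$ holds and $X$ is $m$-disintegrated. The implications in Theorem~\ref{main} now follow from Theorem~\ref{mt}. Their optimality is shown in Section~\ref{sec:ex}.

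For Theorem~\ref{riccati}, suppose $p\neq2$ and $(C_3)$ holds. By Proposition~\ref{group}, no $K_b$ is of group type. If $(C_4)$ fails then $X$ is not trivial, so some $K_b$ is of Riccati type by Proposition~\ref{structure}(a). The converse is Proposition~\ref{ric}.\qed

\subsection{Proof of Theorem~\ref{nm}}
Let $X$ be the set of realisations of the type. If $X$ is not $2$-free then the type has a nonalgebraic forking extension over one realisation, and we are done. So assume that $X$ is $2$-free. We show that $\tp(a/k)$ is minimal for every $a\in X$.

For one-based types this was seen at the start of the proof of Proposition~\ref{onebased}. Otherwise $K_a$ is nonorthogonal to~$\C$, and it suffices to show that $n=1$. By Remark~\ref{phi} and Lemma~\ref{orbit}(b), we may assume that $K_a$ is of group type with $\alpha=1$.

Choose $\eta\in\tilde A$ above a generic point of a curve in $A$ defined over~$k$, such that $\sigma(\eta)=\eta$ and $\eta$ is independent from~$\xi$. This is possible because the identity map makes $k(\eta)$ a difference field extension of~$k$. For $i\in\ZZ$, the element $\xi+i\eta$ is a generic solution of~(\ref{aff}) independent from~$\eta$. So Lemma~\ref{lift} applies to $M=k(\xi,\eta)$ and the embeddings $\xi\mapsto\xi+i\eta$, for $0\leq i\leq d$. It gives $i\neq j$ and $a_i,a_j\in X$ with
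\[
\dim(a_ia_j/k)=\trdeg\big(k(\xi+i\eta,\xi+j\eta)/k\big)=n+1.
\]
By $2$-freeness this number is $n$ or $2n$. Hence $n=1$.\qed

\section{Two examples}\label{sec:ex}

\noindent
Fix any characteristic $p$ and any $n\geq1$.

\subsection{One solution is not enough}
Let $\sigma$ be trivial on $k$ and consider $\sigma^n(y)=y^2$. It satisfies $(C_1)$ by Lemma~\ref{degree}. If $b\notin k$ is a solution then so is~$b^3$. If $b^3=\sigma^r(b)$ with $r\in\ZZ$, then $b^{3^n}=\sigma^{rn}(b)$, which for transcendental $b$ forces $3^n=2^r$. So $b$ and $b^3$ are $\sigma$-disjoint, and $(C_2)$ fails. Thus Theorem~\ref{main}(b) is optimal.

\subsection{Generic Riccati equations}
Let $k_0$ be the algebraic closure of the prime field, with $\sigma$ acting trivially. Let $k$ be the algebraic closure of $k_0(\sigma^i(t_j):i\in\ZZ,\ j=1,2,3)$, where the $\sigma^i(t_j)$ are indeterminates, with any extension of~$\sigma$. Put $\mu(y):=(t_1y+t_2)/(t_3y+1)$. Let $s=1$ if $p=2$, and $s=0$ otherwise. Consider
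\begin{equation}\label{R}
\sigma^n(y)=\mu(\Fr^s(y)).
\end{equation}
Clearing the denominator gives an irreducible polynomial equation with the same solutions.

\begin{proposition}\label{sharp}
If $p\neq2$ then $(\ref{R})$ satisfies $(C_3)$ but not $(C_4)$. If $p=2$ then it satisfies $(C_4)$ but not $(C_5)$. The positive assertions hold for distinct solutions, not only for $\sigma$-disjoint ones.
\end{proposition}

\begin{proof}
The negative assertions follow from Proposition~\ref{ric}. For the positive ones, let $b_1,\dots,b_m$ be distinct solutions. Let $Z\subseteq((\PP^1)^m)^n$ be the locus over $k$ of $(\sigma^i(b_j):0\leq i<n,\ 1\leq j\leq m)$. Put $g:=(\mu,\sigma(\mu),\dots,\sigma^{n-1}(\mu))\in\pgl_2^n$. Then
\[
\sigma^n(Z)=g\cdot\Fr^s(Z).
\]
The elements $g_i:=\sigma^{ni}(g)$, for $i\in\ZZ$, are independent generics of $\pgl_2^n$ over~$k_0$, and $k$ is algebraic over the field they generate. So there is a least finite set $J\subseteq\ZZ$ such that $Z$ is defined over $k_0(g_i:i\in J)^{\alg}$. The displayed identity gives $J+1\subseteq J\cup\{0\}$ and $J\subseteq(J+1)\cup\{0\}$. If $J$ were nonempty, we would have $\max J=-1$ and $\min J=0$. So $Z$ is defined over~$k_0$.

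Consequently $Z=g\cdot\Fr^s(Z)$ holds for a generic $g$ over~$k_0$, and hence for all~$g$. Thus $Z$ is preserved by $\pgl_2^n$. For $m\leq3$, the triple transitivity of $\pgl_2$ now gives $\dim Z=mn$.

Finally, let $p=2$ and $m=4$. The cross-ratio $\lambda\neq0,1$ of $b_1,\dots,b_4$ satisfies $\sigma^n(\lambda)=\lambda^2$. If $\lambda$ were in $k$ then it would be in $k_0$, because $Z$ is defined over~$k_0$. That would give $\lambda=\lambda^2$. So $\lambda\notin k$, and $\lambda,\dots,\sigma^{n-1}(\lambda)$ are algebraically independent over $k$ by Lemma~\ref{degree}. These are constant on the $\pgl_2^n$-orbits in $Z$, and the generic orbit has dimension~$3n$. Hence $\dim Z=4n$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

The same equation, with $p=0$ and $n\geq2$, has degree of nonminimality~$3$. By Proposition~\ref{sharp}, every solution is generic, and its type has no nonalgebraic forking extension over two solutions. On the other hand, given three distinct solutions, take $\lambda\in\C$ transcendental over the difference field they generate over~$k$. The point having cross-ratio $\lambda$ with them is a solution, of dimension $1$ over that field. As $0<1<n$, this is a nonalgebraic forking extension.

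\end{document}
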